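\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}{Claim}[thm]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmat}{Theorem~A$'$}
\newtheorem*{thmb}{Theorem~B}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}

\DeclareMathOperator{\ssup}{ssup}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\fs}{FS}

\newcommand\s{\subseteq}
\newcommand\symdiff{\mathbin{\triangle}}

\title{Sums of triples without walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Feldman and Rinot proved that if the continuum hypothesis fails, then any Abelian group of size $\aleph_2$ may be colored with infinitely many colors in such a way that every uncountable subset realizes every color as the color of a sum of three distinct elements.
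We give a short, self-contained proof of their theorem in its general form, which concerns well-behaved magmas of size $\mu^{++}$.
The proof uses no walks on ordinals, no $C$-sequences and no subadditive colorings.
\end{abstract}
\maketitle

\section{Introduction}

Hindman's theorem \cite{Hin74} states that whenever the positive integers are colored with finitely many colors, some infinite set has all sums of its distinct elements in one color.
Uncountable sets behave very differently.
For a subset $X$ of an Abelian group, write $\fs_n(X)$ for the set of sums of $n$ distinct elements of $X$.
Recall from \cite{EHR65} that $\kappa\nrightarrow[\lambda]^n_\omega$ asserts that some coloring $c:[\kappa]^n\rightarrow\omega$ maps $[A]^n$ onto $\omega$ for every $A\s\kappa$ of size $\lambda$.
The following results form the background to this paper.
\begin{enumerate}
\item Fern\'andez-Bret\'on and Rinot \cite{FBR17} showed that every Abelian group $G$ carries a coloring $c:G\rightarrow\omega$ that maps $\bigcup_n\fs_n(X)$ onto $\omega$ for every uncountable $X\s G$.
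\item If one value of $n$ suffices for a group of size $\aleph_2$, then $\aleph_2\nrightarrow[\aleph_1]^n_\omega$.
By the Erd\H{o}s--Rado theorem, the continuum hypothesis refutes this relation for $n=2$.
Todor\v{c}evi\'{c} \cite{Tod94} proved it outright for $n=3$.
\item Todor\v{c}evi\'{c} and Zhang \cite{TZ26} recently gave another proof of $\aleph_2\nrightarrow[\aleph_1]^3_\omega$, again by means of walks on ordinals, and went on to prove $\aleph_3\nrightarrow[\aleph_1]^4_\omega$.
\end{enumerate}

Our subject is the additive counterpart of (2).

\begin{thma}[Feldman and Rinot, \cite{FR23}]
Suppose that $2^{\aleph_0}>\aleph_1$ and that $G$ is an Abelian group of size $\aleph_2$.
Then some coloring $c:G\rightarrow\omega$ maps $\fs_3(X)$ onto $\omega$ for every uncountable $X\s G$.
\end{thma}

The group structure enters only through the existence of finite supports, a feature that is isolated in \cite{FR23} as follows.

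\begin{definition}
A set $G$ with a binary operation $*$ is a \emph{well-behaved magma} iff there is a countable-to-one map $\varphi$ from $G$ to the finite subsets of $G$ such that
$$\varphi(x)\symdiff\varphi(y)\s\varphi(x*y)\s\varphi(x)\cup\varphi(y)\quad\text{whenever }x\neq y.$$
\end{definition}

We shall prove the theorem in its general form.

\begin{thmat}[\cite{FR23}]
Suppose that $\mu$ is an infinite cardinal with $\mu^{<\mu}<\mu^+<2^\mu$, and that $(G,*)$ is a well-behaved magma of size $\mu^{++}$.
Then there is a coloring $c:G\rightarrow\omega$ such that, for every $k<\omega$, every $X\s G$ of size $\mu^+$ has distinct elements $x,y,z$ with
$$c((x*y)*z)=c(x*(y*z))=k.$$
\end{thmat}

As in \cite{FR23}, this is reduced to a rectangular partition relation, which is where the difficulty lies.

\begin{thmb}[\cite{FR23}]
For $\mu$ as above, there is a coloring $c:[\mu^{++}]^3\rightarrow\omega$ with the following property.
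If $A$ and $B$ are disjoint subsets of $\mu^{++}$ of order-type $\mu^+$ with the same supremum, then every color is attained at a triple from $A\cup B$ that meets both $A$ and $B$.
\end{thmb}

The original proof of Theorem~B follows the strategy of \cite{Tod94}.
One coloring handles the sets on which Todor\v{c}evi\'{c}'s subadditive function $\rho$ is suitably unbounded \cite[\S5]{FR23}.
A long analysis of walks, in terms of stable sets and of stationary, nontrivial and oscillating $C$-sequences, then shows that the remaining sets are handled by oscillating clubs \cite[\S6]{FR23}.

The contribution of this paper is that this analysis can be dropped altogether.
We replace $\rho$ by an \emph{arbitrary} sequence of injections $e_\gamma:\gamma\rightarrow\mu^+$, and ask whether the values $e_\gamma(\alpha)$, for $\alpha\in A$ and $\gamma\in B$, are bounded.
If they are not, then a square-bracket operation gives every color.
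If they are, then we oscillate the preimages under $e_\beta$ and $e_\gamma$ of a single set of size less than $\mu$.
In the setting of Theorem~A, these preimages are finite.
Unlike clubs, they cannot accumulate at the top of an elementary submodel, and it is such accumulation that the analysis of walks has to deal with.
The least point of the triple does two jobs: it helps to name the set being pulled back, and it cuts off the part of the oscillation that we cannot control.

Several of the ingredients are borrowed.
The square-bracket operation is due to Todor\v{c}evi\'{c} \cite{Tod87} (see also \cite{Vel90}), and our two unbounded cases parallel those of \cite[Theorem~5.2]{FR23}.
Producing oscillations by reflection along a chain of submodels, and cutting them at a third point, are also his ideas; see \cite{Tod94} and \cite[Lemma~8.1.2]{Tod07}.
The minimization behind Claim~\ref{cofinal} appears, for squares, in \cite[\S3]{TZ26}.
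The reduction of Theorem~A$'$ to Theorem~B is a condensed form of the one in \cite[\S4]{FR23}.
Everything that we need from these sources is proved below.
We do not treat the results of \cite{FR23} on two colors and on Chang's conjecture, nor the case $2^\mu=\mu^+$ of the partition relation, since Theorem~A$'$ does not involve them.

\subsection{Organization of this paper}
Section~\ref{pre} fixes notation and records two easy lemmas about branches.
Section~\ref{finite} turns a coloring of triples into a coloring of finite sets.
Section~\ref{triples}, the heart of the paper, proves Theorem~B.
Theorems A$'$ and A are deduced in Section~\ref{sums}.

\section{Preliminaries}\label{pre}

For sets of ordinals $A$ and $B$, let $A\circledast B:=\{(\alpha,\beta)\in A\times B\mid\alpha<\beta\}$ and $\ssup(A):=\sup\{\alpha+1\mid\alpha\in A\}$.
Ordinals are identified with their sets of predecessors, so $A\setminus\alpha=\{\xi\in A\mid\xi\ge\alpha\}$.
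We write $E^\lambda_\mu$ for the set of ordinals below $\lambda$ of cofinality $\mu$.

\begin{setup}
Throughout, $\mu$ is an infinite cardinal with $\mu^{<\mu}<\mu^+<2^\mu$, and we put $\lambda:=\mu^+$ and $\kappa:=\mu^{++}$.
Thus $\mu$ is regular, $T:={}^{<\mu}2$ has size $\mu$, and we may fix an injective sequence $\vec b=\langle b_\xi\mid\xi<\kappa\rangle$ of elements of ${}^\mu2$.
For distinct $\alpha,\beta<\kappa$, let
$$\Delta(\alpha,\beta):=\min\{n<\mu\mid b_\alpha(n)\neq b_\beta(n)\}.$$
For $Y\s\kappa$ and $t\in T$, let $Y_t:=\{\xi\in Y\mid t\s b_\xi\}$.
A set is \emph{large} iff it has size $\lambda$.
\end{setup}

We say that $A,B\s\kappa$ \emph{split at $n$} iff they are disjoint, $\Delta$ is constantly $n$ on $A\times B$, and $\Delta$ is greater than $n$ on $[A]^2\cup[B]^2$.
This property is inherited by subsets.

\begin{lemma}\label{split}
Any two disjoint large sets $A,B\s\kappa$ have large subsets that split at some $n<\mu$.
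\end{lemma}
\begin{proof}
Fix a bijection $f:A\rightarrow B$.
To each $\alpha\in A$ assign the node $b_\alpha\restriction(\Delta(\alpha,f(\alpha))+1)$.
As $|T|=\mu$, this assignment is constant on a large $A'\s A$.
Then $A'$ and $f[A']$ are as required.
\end{proof}

Fix a sufficiently large regular cardinal $\Upsilon$.
By a \emph{model} we mean an elementary submodel $M\prec H_\Upsilon$ of size $\mu$ such that $\mu\cup\{\mu,\vec b\}\s M$ and $\sigma_M:=M\cap\lambda$ belongs to $E^\lambda_\mu$.
We use two standard facts.
First, every element of $M$ of size at most $\mu$ is a subset of $M$; in particular, $T\s M$.
Second, for every stationary $S\s E^\lambda_\mu$, every element of $H_\Upsilon$ belongs to a model $M$ with $\sigma_M\in S$.

\begin{lemma}\label{left}
Suppose that $M$ is a model, $Y\in M$ is a large subset of $\kappa$, and $\gamma\in Y\setminus M$.
Then, for cofinally many $n<\mu$, the set
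$$\{\beta\in Y\mid b_\beta<_{\lex}b_\gamma\ \&\ \Delta(\beta,\gamma)=n\}$$
is large and belongs to $M$.
\end{lemma}
\begin{proof}
Given $l<\mu$, let $Y^*$ be the set of all $\beta\in Y_{b_\gamma\restriction l}$ such that $Y_{b_\beta\restriction n}$ is large for every $n<\mu$.
Then $Y^*\in M$.
Also $\gamma\in Y^*$, since each $Y_{b_\gamma\restriction n}$ is an element of $M$ but not a subset of $M$.
A lexicographically least element of $Y^*$ would belong to $M$, so there is $\beta\in Y^*$ with $b_\beta<_{\lex}b_\gamma$.
For $n:=\Delta(\beta,\gamma)\ge l$, the displayed set is $Y_{b_\beta\restriction(n+1)}$, which is large and belongs to $M$.
\end{proof}

\section{Coloring finite sets}\label{finite}

The support of a sum of three elements is a finite set, from which we have to recover a useful triple of ordinals.
The next lemma does this.

\begin{lemma}\label{extract}
Suppose that $c:[\kappa]^3\rightarrow\omega$ is as in Theorem~B.
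Then there is a coloring $d:[\kappa]^{<\omega}\rightarrow\omega$ with the following property.

Whenever $r$ and $a_i$ $(i<\lambda)$ are pairwise disjoint finite subsets of $\kappa$, with each $a_i$ nonempty, and $k<\omega$, there is $w\in[\lambda]^3$ such that $d(z)=k$ for every set $z$ satisfying
$$\bigcup\nolimits_{i\in w}a_i\s z\s r\cup\bigcup\nolimits_{i\in w}a_i.$$
\end{lemma}
\begin{proof}
The \emph{depth} of a triple is the least value of $\Delta$ on its pairs.
Given a finite $z\s\kappa$, choose, among the triples of maximal depth in $z$, one whose minimum is least, and let $d(z)$ be its $c$-color.
If $|z|<3$, let $d(z):=0$.

Let $r$, $\langle a_i\mid i<\lambda\rangle$ and $k$ be given, and write $a_i(j)$ for the $j^{\text{th}}$ element of $a_i$.
Passing to a subsequence, we may assume that all the $a_i$ have the same size $m$ and that, for some $l<\mu$:
\begin{enumerate}
\item for every $i<\lambda$, $\Delta$ is less than $l$ on $[r\cup a_i]^2$;
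\item for every $j<m$, $b_{a_i(j)}\restriction l$ does not depend on $i$;
\item for every $j<m$, the map $i\mapsto a_i(j)$ is strictly increasing.
\end{enumerate}
Here (1) and (2) come from the pigeonhole principle, and (3) from the fact that an injective $\lambda$-sequence of ordinals has an increasing subsequence of length $\lambda$.

Divide $\lambda$ into two large sets and apply Lemma~\ref{split} once for each $j<m$.
This gives disjoint large $\Gamma_0,\Gamma_1\s\lambda$ such that, for each $j<m$, the sets
$$A^j:=\{a_i(j)\mid i\in\Gamma_0\}\quad\text{and}\quad B^j:=\{a_i(j)\mid i\in\Gamma_1\}$$
split at some $n_j$.
By (2), $n_j\ge l$.
Let $j^*$ be the least $j$ for which $n_j$ is maximal.
By (3), $A^{j^*}$ and $B^{j^*}$ have order-type $\lambda$ and the same supremum.
So there is $w\in[\Gamma_0\cup\Gamma_1]^3$, meeting both $\Gamma_0$ and $\Gamma_1$, such that $c(w_{j^*})=k$, where $w_j:=\{a_i(j)\mid i\in w\}$.

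Let $z$ be as in the statement.
By (1) and (2), two elements of $z$ have $\Delta$-value at least $l$ iff they lie in the same $w_j$.
Hence the only triples in $z$ of depth at least $l$ are $w_0,\ldots,w_{m-1}$.
The depth of $w_j$ is $n_j$, and $\min(w_j)=a_{\min(w)}(j)$ increases with $j$.
Therefore $d(z)=c(w_{j^*})=k$.
\end{proof}

\section{Coloring triples}\label{triples}

This section proves Theorem~B.

\begin{setup}
Fix the following objects.
\begin{itemize}
\item For each $\gamma<\kappa$, an injection $e_\gamma:\gamma\rightarrow\lambda$.
For $\alpha<\gamma$, both $e(\alpha,\gamma)$ and $e(\gamma,\alpha)$ stand for $e_\gamma(\alpha)$.
\item For each $\nu<\lambda$, a $\s$-increasing sequence $\langle F_n(\nu)\mid n<\mu\rangle$ of sets of size less than $\mu$ whose union is $\nu+1$.
\item A map $h:\lambda\rightarrow\omega$ such that $E^\lambda_\mu\cap h^{-1}\{k\}$ is stationary for every $k<\omega$.
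\end{itemize}
For $\nu<\lambda$, $n<\mu$ and $\gamma<\kappa$, let
$$D_{\nu,n}(\gamma):=\{\xi<\gamma\mid e_\gamma(\xi)\in F_n(\nu)\}.$$
This set has size less than $\mu$.
\end{setup}

For sets of ordinals $u$ and $v$, let $\osc(u,v)$ be the largest $k<\omega$, if there is one, for which there are $\zeta_1<\eta_1<\cdots<\zeta_k<\eta_k$ with every $\zeta_i$ in $u$ and every $\eta_i$ in $v$.

\begin{defn}
As $T$ is a binary tree, each triple in $[\kappa]^3$ can be written uniquely as $\{\alpha,\beta,\gamma\}$ with $\beta<\gamma$ and $\Delta(\alpha,\beta)=\Delta(\alpha,\gamma)<\Delta(\beta,\gamma)$.
We call $\alpha$ the \emph{pivot}; it need not be the least of the three.
With $n:=\Delta(\beta,\gamma)$ and $\nu:=e(\alpha,\gamma)$, let
$$c(\{\alpha,\beta,\gamma\}):=\begin{cases}
h(\min(F_n(\nu)\setminus e(\alpha,\beta))),&\text{if }b_\beta<_{\lex}b_\gamma;\\
\osc(D_{\nu,n}(\beta)\setminus\alpha,\,D_{\nu,n}(\gamma)\setminus\alpha),&\text{if }b_\gamma<_{\lex}b_\beta.
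\end{cases}$$
If the relevant expression is undefined, the color is $0$.
\end{defn}

The next theorem shows that $\max\{c-1,0\}$ witnesses Theorem~B.

\begin{thm}\label{main}
Suppose that $A,B\s\kappa$ are disjoint sets of order-type $\lambda$ with the same supremum, and that $k$ is a positive integer.
Then $c$ takes the value $k$ at a triple from $A\cup B$ that meets both $A$ and $B$.
\end{thm}
\begin{proof}
Let $\theta$ be the common supremum.
We are free to replace $A$ and $B$ by large subsets, so by Lemma~\ref{split} we may assume that they split.
Thus, in a triple with one point in one of the two sets and two points in the other, the lone point is the pivot.
Shrinking once more so as to minimize the ordinal $\varsigma:=\ssup(e[A\circledast B])\le\lambda$, we may also assume that
\begin{equation}\tag{$\star$}
\ssup(e[A'\circledast B'])=\varsigma\quad\text{for all large }A'\s A\text{ and }B'\s B.
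\end{equation}

From now on, all models contain $A$, $B$, $e$ and $\langle F_n(\nu)\mid n<\mu,\nu<\lambda\rangle$.
For a model $M$, put $\delta_M:=\sup(M\cap\theta)$.
Since $A\cup B$ has order-type $\lambda$, its members that lie in $M$ are its first $\sigma_M$ members.
So $\cf(\delta_M)=\mu$, and an element of $A\cup B$ belongs to $M$ iff it is below $\delta_M$.

\begin{claim}\label{cofinal}
Suppose that $M$ is a model, $Z\in M$ is a large subset of $A$, $\gamma\in B\setminus M$ and $\nu\in M\cap\varsigma$.
Then $e(\alpha,\gamma)\ge\nu$ for some $\alpha\in Z\cap M$.
\end{claim}
\begin{proof}
Suppose not.
Then, for every $\epsilon\in M\cap\theta$, there is $\beta\in B\setminus\epsilon$ such that $e(\alpha,\beta)<\nu$ for all $\alpha\in Z\cap\epsilon$, namely $\beta:=\gamma$.
By elementarity, such a $\beta$ exists for every $\epsilon<\theta$.
By recursion on $i<\lambda$, pick $\alpha_i\in Z$ above all the ordinals chosen so far, and then pick such a $\beta_i$ for $\epsilon:=\alpha_i+1$.
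Now $e(\alpha_i,\beta_j)<\nu<\varsigma$ whenever $\alpha_i<\beta_j$, contradicting $(\star)$.
\end{proof}

The second claim is the square-bracket argument.

\begin{claim}\label{bracket}
Suppose that $M$ is a model with $h(\sigma_M)=k$, that $Y\in M$ is a large subset of one of $A,B$, that $\alpha$ belongs to the other, and that $\gamma\in Y\setminus M$.
Suppose also that:
\begin{enumerate}
\item[(i)] $e(\alpha,\gamma)\ge\sigma_M$;
\item[(ii)] for every large $Z\s Y$ in $M$, $\{e(\alpha,\beta)\mid\beta\in Z\cap M\}$ is a cofinal subset of $\sigma_M$.
\end{enumerate}
Then $c(\{\alpha,\beta,\gamma\})=k$ for some $\beta\in Y\cap M$.
\end{claim}
\begin{proof}
Let $\nu:=e(\alpha,\gamma)$.
By (i) and Lemma~\ref{left}, there is $n<\mu$ such that $\sigma_M\in F_n(\nu)$ and
$$Z:=\{\beta\in Y\mid b_\beta<_{\lex}b_\gamma\ \&\ \Delta(\beta,\gamma)=n\}$$
is a large set in $M$.
As $|F_n(\nu)|<\cf(\sigma_M)$, Clause~(ii) yields $\beta\in Z\cap M$ with
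$$\sup(F_n(\nu)\cap\sigma_M)<e(\alpha,\beta)<\sigma_M.$$
Then $\beta<\gamma$ and $\min(F_n(\nu)\setminus e(\alpha,\beta))=\sigma_M$, so that $c(\{\alpha,\beta,\gamma\})=h(\sigma_M)=k$.
\end{proof}

We now distinguish three cases.

\medskip

\noindent\underline{\textbf{Case 1: For some $\alpha\in A$, $\{e(\alpha,\gamma)\mid\gamma\in B\}$ is unbounded in $\lambda$.}}

\noindent Pick a large $Y\s B$ on which $e(\alpha,\cdot)$ is injective, a model $M$ containing $\alpha$ and $Y$ with $h(\sigma_M)=k$, and any $\gamma\in Y\setminus M$.
Since $\gamma$ is definable from $\alpha$, $Y$ and $e(\alpha,\gamma)$, the last of these is not in $M$, which gives (i).
Every large subset of $Y$ has an unbounded image under $e(\alpha,\cdot)$, so (ii) holds by elementarity.
Thus Claim~\ref{bracket} applies.

\medskip

\noindent\underline{\textbf{Case 2: Case 1 fails, and $\varsigma=\lambda$.}}

\noindent Pick a model $M$ with $h(\sigma_M)=k$, and let $Y:=A$.
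By $(\star)$, there is $(\gamma,\alpha)\in(A\setminus M)\circledast B$ satisfying (i).
Note that $\alpha\notin M$.
For each $\beta\in A\cap M$, the set $\{e(\beta,\xi)\mid\xi\in B\}$ is bounded in $\lambda$ and belongs to $M$, so $e(\alpha,\beta)<\sigma_M$.
Together with Claim~\ref{cofinal}, this gives (ii).
Again Claim~\ref{bracket} applies.

\medskip

\noindent\underline{\textbf{Case 3: $\varsigma<\lambda$.}}

\noindent Pick models $M_0\in M_1\in\cdots\in M_k$.
As $\varsigma\in M_0\cap\lambda$, we have $\varsigma\s M_0$.
Write $\delta_i:=\delta_{M_i}$ for $i\le k$, and $\delta_{k+1}:=\theta$.
For $1\le i\le k$, fix $\xi_i\in A\cap[\delta_i,\delta_{i+1})$.

Consider any $\gamma\in B$ above $\xi_k$.
Applying Claim~\ref{cofinal} to $M_1$ and $A\setminus\delta_0$, we find $\alpha_\gamma\in A\cap[\delta_0,\delta_1)$ such that
$$\nu_\gamma:=e(\alpha_\gamma,\gamma)\ge\max\{e(\xi_i,\gamma)\mid1\le i\le k\}.$$
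Hence, for some $n_\gamma<\mu$,
$$\{\alpha_\gamma,\xi_1,\ldots,\xi_k\}\s D_{\nu_\gamma,n_\gamma}(\gamma).$$
The pair $(\nu_\gamma,b_\gamma\restriction n_\gamma)$ ranges over $\varsigma\times T$, a set of size at most $\mu$, so it is the same for two distinct ordinals $\gamma$ and $\gamma'$.
Name them so that $b_\gamma<_{\lex}b_{\gamma'}$, and put
$$\alpha:=\alpha_\gamma,\quad\nu:=\nu_\gamma,\quad n:=\Delta(\gamma,\gamma'),\quad t:=b_{\gamma'}\restriction(n+1),\quad D:=D_{\nu,n}.$$
Since $n\ge n_\gamma=n_{\gamma'}$, both $D(\gamma)$ and $D(\gamma')$ meet $[\delta_i,\delta_{i+1})$ for every $i\le k$.
Since these two sets have size less than $\cf(\delta_i)$, we may pick, for each $i\le k$, an ordinal $\epsilon_i\in M_i\cap\theta$ such that
$$(D(\gamma)\cup D(\gamma'))\cap\delta_i\s\epsilon_i.$$
For $1\le i\le k$, let $I_i:=[\epsilon_i,\delta_i)$.
These intervals are gaps of $D(\gamma)$, and we reflect $\gamma'$ into them.

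\begin{claim}\label{reflect}
There is $\beta\in B_t\cap M_k$ such that $D(\beta)\s\epsilon_0\cup I_1\cup\cdots\cup I_k$ and $D(\beta)$ meets each of $I_1,\ldots,I_k$.
\end{claim}
\begin{proof}
Let $\psi(\zeta_1,\eta_1,\ldots,\zeta_k,\eta_k)$ assert that, for some $\beta\in B_t$, the set $D(\beta)$ is included in $\epsilon_0\cup\bigcup_{i=1}^k[\zeta_i,\eta_i)$ and meets each $[\zeta_i,\eta_i)$.
As $\nu\in\varsigma\s M_0$, all the parameters of $\psi$ lie in $M_0$.
We first show that, with quantifiers ranging over $\theta$,
\begin{equation}\tag{$\star\star$}
\forall\zeta_1\,\exists\eta_1\cdots\forall\zeta_k\,\exists\eta_k\ \psi(\zeta_1,\eta_1,\ldots,\zeta_k,\eta_k).
\end{equation}

Otherwise, $\exists\zeta_1\forall\eta_1\cdots\exists\zeta_k\forall\eta_k\,\neg\psi$.
For $i=1,\ldots,k$ in turn, use elementarity to pick a witness $\zeta_i\in M_{i-1}$, and then let $\eta_i:=\epsilon_i\in M_i$ if $i<k$, and $\eta_k:=\gamma'$.
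Then $\psi$ fails for the resulting tuple.
However, $\zeta_i<\delta_{i-1}$ for every $i$.
So for $i<k$, the interval $[\zeta_i,\eta_i)$ includes the nonempty set $D(\gamma')\cap[\delta_{i-1},\delta_i)$, and $[\zeta_k,\eta_k)$ includes the nonempty set $D(\gamma')\setminus\delta_{k-1}$.
As $D(\gamma')\cap\delta_0\s\epsilon_0$, it follows that $\gamma'$ witnesses $\psi$, a contradiction.

Now apply $(\star\star)$.
For $i=1,\ldots,k$ in turn, let $\zeta_i:=\epsilon_i$ and use elementarity to pick a witness $\eta_i\in M_i$, so that $[\zeta_i,\eta_i)\s I_i$.
Finally, pick $\beta\in M_k$ witnessing $\psi$.
\end{proof}

Let $\beta$ be given by the claim.
Then $\beta<\delta_k<\gamma$.
As $t\s b_\beta$, we have $\Delta(\beta,\gamma)=n$ and $b_\gamma<_{\lex}b_\beta$.
Moreover, $\alpha$ is the pivot and $e(\alpha,\gamma)=\nu$, so
$$c(\{\alpha,\beta,\gamma\})=\osc(D(\beta)\setminus\alpha,\,D(\gamma)\setminus\alpha).$$
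Since $\alpha,\xi_1,\ldots,\xi_k$ belong to $D(\gamma)$, the choice of the $\epsilon_i$ gives
$$\epsilon_0<\alpha<I_1<\xi_1<I_2<\xi_2<\cdots<I_k<\xi_k.$$
As $D(\beta)$ meets every $I_i$, the oscillation is at least $k$.
It is at most $k$, because $D(\beta)\setminus\alpha$ is covered by the $k$ intervals $I_i$, none of which meets $D(\gamma)$.
Thus $c(\{\alpha,\beta,\gamma\})=k$.
\end{proof}

\section{Back to sums}\label{sums}

\begin{proof}[Proof of Theorem~A$'$]
We may assume that the underlying set of $G$ is $\kappa$.
Let $\varphi$ witness that $(G,*)$ is well-behaved, and let $d$ be given by Theorem~B and Lemma~\ref{extract}.
We show that $d\circ\varphi$ is the desired coloring.

Let $X\s G$ be large and let $k<\omega$.
As $\varphi$ is countable-to-one, $\varphi[X]$ is large.
By the $\Delta$-system lemma, there are $x_i\in X$ $(i<\lambda)$ with $\varphi(x_i)=r\cup a_i$, where $r$ and the $a_i$ are pairwise disjoint and each $a_i$ is nonempty.
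Let $w\in[\lambda]^3$ be given by Lemma~\ref{extract}.
List the elements $x_i$ $(i\in w)$ as $x,y,z$, in any order, and let $a,a',a''$ be the corresponding sets $a_i$.
Then
$$a\cup a'\s\varphi(x*y)\s r\cup a\cup a'.$$
In particular, $\varphi(x*y)$ is disjoint from $a''$, so $x*y\neq z$, and $\varphi(x*y)\symdiff\varphi(z)$ includes $a\cup a'\cup a''$.
Hence, if $g$ is either $(x*y)*z$ or $z*(x*y)$, then
$$a\cup a'\cup a''\s\varphi(g)\s r\cup a\cup a'\cup a'',$$
and so $d(\varphi(g))=k$.
As the order of $x,y,z$ was arbitrary, this covers both bracketings of $x*y*z$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The group $G$ embeds in a divisible group, and hence in a direct sum of countable groups.
Only $|G|$ many summands are needed, so we may index them by elements of $G$.
The map sending each element to its support then witnesses that $G$ is well-behaved (cf.~\cite[Lemma~2.2]{FBR17}).
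Now apply Theorem~A$'$ with $\mu:=\aleph_0$.
\end{proof}

\end{document}
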